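# Dither-free quantum noise locking of polarization squeezing at the audio frequency band

Claude

*Autonomous unpublished manuscript*

**Abstract**: A dither-free quantum noise lock is proposed for audio-frequency polarization squeezing, such as that generated on the rubidium D₁ line (795 nm). The optical parametric oscillator is detuned by a fraction of its linewidth. The megahertz noise power then becomes a linear error signal, while the audio band stays on the squeezed quadrature. For a phase diffusing at rate $D$, the mean-square phase error is proved to be asymptotically $\sqrt{D/J}$, with $J$ in closed form, and no controller of the same polarimeter does better. With a resonant oscillator, every dither waveform and feedback law leaves an error of order at least $[D/\ln(1/D)]^{1/3}$. The work is theoretical: it improves the locking limit, and no new measured squeezing level is claimed.

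## 1. Introduction

Atomic magnetometers need squeezed light that is resonant with an atomic line and quiet at kilohertz frequencies and below. Wen *et al.* [1] obtained 2.8 dB of polarization squeezing at 795 nm, down to 2.6 kHz, from a vacuum-seeded optical parametric oscillator (OPO). Bai *et al.* [2] reached 4.0 dB at about 3–9 kHz by stabilizing the laser intensities. Both experiments held the phase between the squeezed vacuum and the local oscillator (LO) by quantum noise locking, which needs no control light in the squeezed mode. Other locks use an additional optical signal. Vahlbruch *et al.* [3] reached 1 Hz at 1064 nm with frequency-shifted control fields, and Denker *et al.* [4] used pump depletion.

Noise locking, analyzed by McKenzie *et al.* [5], has an intrinsic cost. The noise power is stationary at its minimum, so the phase must be dithered away from the minimum to obtain an error signal. This mixes in anti-squeezing and can leave lines in the spectrum, such as the 35-kHz peak in [1]. The problem persists in recent work. Dean *et al.* [6] identify the modulation depth as a source of phase error. Karlsson *et al.* [7] report 38.9 mrad of residual phase noise and a loss of squeezing with increasing dither depth.

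Several ingredients of a remedy are known. Junker *et al.* [8] demonstrated that a detuned OPO has a frequency-dependent squeezing angle. Monras [9] showed that homodyne phase estimation of squeezed vacuum is best done away from the squeezed axis. Adaptive tracking has been developed for squeezed beams with a coherent amplitude [10]. The conflict between probing an optimum and staying on it is also familiar in noisy optimization [11].

In this work, we use the frequency-dependent angle to remove this conflict. The new results are the lock itself, a proof of its performance in the nonlinear closed loop, and a matching bound over all causal controllers. The same bound shows that, for slow phase diffusion, no noise lock on a resonant OPO can equal it.

## 2. Noise coupling of the detuned OPO cavity

Time is measured in units of $1/\gamma$, where $\gamma$ is the amplitude decay rate of the cavity. Let $x>0$ be the pump parameter, $\delta\ge0$ the detuning, and $0<\eta<1$ the total efficiency. The OPO is below threshold when $c=1+\delta^2-x^2>0$.

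The squeezed vacuum is combined with an orthogonally polarized strong LO, so the Stokes operator $\hat S_2$ is proportional to one of its quadratures. The intracavity quadratures $X$ and the normalized polarimeter record $Y$ obey

$$dX=AX\,dt+\sqrt2\,dW,\qquad A=\begin{pmatrix}-1-x&-\delta\\ \delta&-1+x\end{pmatrix},$$

$$dY=u^T\left(\sqrt{2\eta}\,X\,dt-\sqrt\eta\,dW-\sqrt{1-\eta}\,dW'\right).\tag{1}$$

Here $W,W'$ are independent two-dimensional Wiener processes, and $u=(\cos(\vartheta_0+e),\sin(\vartheta_0+e))^T$. This Wigner representation gives the exact record statistics of a linear system under homodyne feedback [12].

The phase error is $e=\theta-\varphi$. The optical path phase $\theta$ is an independent Wiener process with $(d\theta)^2=D\,dt$ and a uniform initial value. The correction $\varphi$ is chosen from the past record. We write

$$\langle f\rangle=\lim_{T\to\infty}\frac1T\int_0^T\mathbb Ef\,dt,\qquad \sigma^2=\langle\sin^2e\rangle .$$

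The limit is taken along any fixed ultrafilter, so all bounds hold for both the upper and the lower limit. Constants $C$ are independent of $D$ and may change from line to line. Frequency integrals run over the real axis.

Define

$$p=2-c,\qquad R=\sqrt{p^2+4\delta^2}=\sqrt{c^2+4x^2},\qquad d(\omega)=c-\omega^2+2i\omega .$$

The transfer matrix of the lossless cavity is

$$2(i\omega-A)^{-1}-I=\frac1d\begin{pmatrix}p+\omega^2-2x&-2\delta\\2\delta&p+\omega^2+2x\end{pmatrix}.$$

Choose $(\cos2\vartheta_0,\sin2\vartheta_0)=(p,2\delta)/R$. At fixed $e$, the noise relative to the shot noise level is then

$$V(\omega,e)=1+\frac{4\eta x}{|d|^2}\left[2x-\Big(R+\frac{p\omega^2}R\Big)\cos2e+\frac{2\delta\omega^2}R\sin2e\right].\tag{2}$$

At zero frequency this reduces to

$$V(0,e)=V_-+(V_+-V_-)\sin^2e,\qquad V_\pm=1-\eta+\eta\exp(\pm2r),\qquad \sinh r=2x/c .$$

Thus, detuning costs no zero-frequency squeezing or purity, provided that the pump is adjusted to keep $r$ fixed.

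Let $V_0$ and $V'$ denote $V$ and $\partial_eV$ at $e=0$. Then

$$V_0=\frac Q{|d|^2},\qquad V'=\frac{16\eta x\delta\,\omega^2}{R|d|^2},\qquad Q=|b_0-\omega^2+ib_1\omega|^2,\tag{3}$$

where $b_0=c\sqrt{V_-}$ and $b_1^2=2p(1-\eta\tanh r)+2b_0$. The slope $V'$ vanishes at zero frequency. It vanishes at all frequencies only when $\delta=0$.

Differentiating $\int\omega^2Q^{-1}d\omega=\pi/b_1$ with respect to $b_1^2$ gives $\int\omega^4Q^{-2}d\omega=\pi/(2b_1^3)$. The phase information rate at the lock point is therefore

$$J=\frac1{4\pi}\int\Big(\frac{V'}{V_0}\Big)^2d\omega=\frac{8\eta^2\delta^2\tanh^2r}{b_1^3}.\tag{4}$$

## 3. Improvements for locking at the audio frequencies

Two changes are made to the arrangement of [1]. First, the OPO is held at $\delta>0$. This can be done by offsetting the acousto-optic shift of the cavity locking beam, so no element is added to the squeezed path. Second, the dither and lock-in amplifier are replaced by a filtered noise-power measurement and an integrator.

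Let $w(\omega)$ be a real, even, rational weight with no real poles and $w=O(\omega^{-2})$. Write $w=|H_1|^2-|H_2|^2$ with stable, strictly proper filters. This is always possible by adding and subtracting a large Lorentzian and taking spectral factors. If $y_1,y_2$ are the filtered photocurrents, the error signal is

$$q=y_1^2-y_2^2-\frac1{2\pi}\int wV_0\,d\omega .$$

At fixed $e$, Eq. (2) and Wick's theorem give its mean and zero-frequency noise density:

$$m(e)=a\sin e\cos e+a'\sin^2e,\qquad a=\frac1{2\pi}\int wV'd\omega,\qquad s(e)=\frac1\pi\int w^2V(\omega,e)^2d\omega ,$$

where $a'$ is a constant. We require $a>0$, put $s_0=s(0)$, and close the loop by

$$\dot\varphi=kq,\qquad k=\sqrt{D/s_0}.\tag{5}$$

Define $J_w=a^2/s_0$. The Cauchy–Schwarz inequality gives $J_w\le J$, with equality for $w\propto V'/V_0^2$. By Eq. (3), this optimum needs only one band-pass filter:

$$H_1(\omega)=\frac{i\omega\,d(\omega)}{(b_0-\omega^2+ib_1\omega)^2},\qquad H_2=0.\tag{6}$$

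A spectrum analyzer with center frequency $\Omega$ and half-width $B$ is modeled by

$$dy=(i\Omega-B)y\,dt+\sqrt{2B}\,dY,\qquad P=\langle|y|^2\rangle .$$

## 4. Theoretical results and discussions

**Theorem 1 (performance of the lock).** *Let $\delta>0$. From any initial phase, the loop (5) gives, as $D\to0$,*

$$\sigma^2=\sqrt{D/J_w}\,\big[1+O(D^{1/4})\big].\tag{7}$$

*In particular, $J_w=J$ for the filter (6). Uniformly in $\Omega$, including $\Omega=0$, and for all sufficiently small $B$,*

$$|P-V_0(\Omega)|\le C\big(\sqrt D+\sqrt B+D/\sqrt B\big).\tag{8}$$

The averages include cycle slips and the correlation between the feedback and the measured noise.

*Proof.* We use perturbed test functions [13]. Let $\xi$ collect $X$ and the internal states of $H_1,H_2$. At fixed $e$, it is a stable linear diffusion with generator $L_e$. Its drift matrix is block triangular, with eigenvalues independent of $e$. In the closed loop, all moments of $\xi$ are bounded uniformly in $t$ and $D$, because $X$ is autonomous, the filters are stable, and $|u|=1$.

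Below, a polynomial means a polynomial in $\xi$ with smooth periodic coefficients in $e$. The full generator is $L_e+\mathcal S$, where

$$\mathcal S=\tfrac12s_0k^2\partial_e^2-kq\,\partial_e .$$

Bounded moments imply $\langle(L_e+\mathcal S)f\rangle=0$ for every polynomial $f$. Let $\bar f(e)$ be its stationary mean at fixed $e$. The polynomial $\hat f=\int_0^\infty[\exp(tL_e)f-\bar f\,]dt$ solves $L_e\hat f=\bar f-f$, so

$$\langle f\rangle=\langle\bar f\rangle+\langle\mathcal S\hat f\rangle .\tag{9}$$

For smooth periodic $\Phi(e)$, the identity $\langle\mathcal S\Phi\rangle=0$ reads $\langle q\Phi'\rangle=\frac12ks_0\langle\Phi''\rangle$. Apply Eq. (9) first to $q\Phi'$ and then to the resulting term $q\,\partial_e(\hat q\Phi')$. Since $\bar q=m$ and $\overline{q\hat q}=s/2$, we obtain

$$\langle m\Phi'\rangle=k\Big\langle\frac{s_0+s}2\Phi''+\overline{q\,\partial_e\hat q}\;\Phi'\Big\rangle+E_\Phi,\qquad |E_\Phi|\le Ck^2\Big\langle\sum_{i=1}^4|\Phi^{(i)}|^2\Big\rangle^{1/2}.$$

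The remainder bound follows from the Cauchy–Schwarz inequality and the moment bounds.

Let $\chi$ be the polar angle of $(\cos e+(a'/a)\sin e,\ \sin e)$. This is a smooth change of angle with $\chi=e+O(e^2)$ near $0$, and likewise near $\pi$. It satisfies $m\,d\chi/de=a\sin\chi\cos\chi$. With derivatives now taken in $\chi$,

$$a\langle\Phi'\sin\chi\cos\chi\rangle=k\langle\alpha\Phi''+\beta\Phi'\rangle+E_\Phi .\tag{10}$$

Here $\beta$ is bounded, $\alpha=\frac12(s_0+s)(d\chi/de)^2\ge1/C$, and $\alpha=s_0+O(|\sin\chi|)$.

Put $M_j=\langle\sin^{2j}\chi\rangle$ and $N_j=\langle\sin^{2j}\chi\cos^2\chi\rangle$, so that $M_j=N_j+M_{j+1}$. Take $\Phi=\sin^{2j}\chi/(2j)$, for which

$$\Phi''=(2j-1)\sin^{2j-2}\chi\cos^2\chi-\sin^{2j}\chi .$$

Move the negative term to the left of Eq. (10), and use

$$|\beta\Phi'|\le\tfrac12\alpha\sin^{2j}\chi+C\sin^{2j-2}\chi\cos^2\chi .$$

This gives

$$N_j+kM_j\le C(kN_{j-1}+|E_j|),$$

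where $E_1,E_2=O(k^2)$ and $|E_3|\le Ck^2M_2^{1/2}$. The cases $j=1,2,3$ successively yield

$$N_1=O(k);\qquad N_2=O(k^2),\quad M_2=O(k);\qquad M_3=O(k^{3/2}).$$

Hence $M_2=N_2+M_3=O(k^{3/2})$ and $M_1=O(k)$. These estimates also bound the time spent near the unstable zero of $m$.

Returning to Eq. (10) with $j=1$ gives

$$aN_1=ks_0+O(kM_1^{1/2})=ks_0+O(k^{3/2}).$$

Finally, $\sin^2e=\sin^2\chi+O(|\sin\chi|^3)$, and $\langle|\sin\chi|^3\rangle\le\sqrt{N_1N_2}+M_2=O(k^{3/2})$. Thus $\sigma^2=ks_0/a+O(k^{3/2})$, which is Eq. (7).

For the spectrum, take $\Phi=\sin\chi\cos\chi$ in Eq. (10). Together with $M_1=O(k)$, this gives $\langle\sin2e\rangle=O(k)$. By Eq. (2), $\langle V(\Omega,e)\rangle=V_0(\Omega)+O(k)$ uniformly in $\Omega$.

Put $\zeta=B-i\Omega$ and define

$$\mathcal A[f]=\sqrt{2B}\int_0^t\exp[-\zeta(t-t')]\,f(t')\,dt' .$$

Its root-mean-square (rms) value is at most $\sqrt{2/B}$ times that of $f$. On odd polynomials of bounded degree, $L_e+\zeta$ has a uniformly bounded inverse when $B$ is less than half the slowest decay rate of $\xi$. For odd $f$, let $\tilde f=-(L_e+\zeta)^{-1}f$. Itô's formula writes $\mathcal A[f]$ as the sum of a boundary term of rms size $O(\sqrt B)$, a stochastic integral of rms size $O(1)$, and $\mathcal A[\mathcal S\tilde f]$.

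Apply this to $f=\sqrt{2\eta}\,u^TX$. The $dW$ integral combines with the direct noise in Eq. (1) to give mean square $\langle V(\Omega,e)\rangle+O(B)$. The integral driven by $\theta$ has rms size $O(k)$. Since $\mathcal S\tilde f$ is $k$ times an odd polynomial, a second application bounds $\mathcal A[\mathcal S\tilde f]$ by $C(k+k^2/\sqrt B)$.

This proves Eq. (8) when its right side is bounded. Otherwise, Eq. (8) follows from $P\le C$, which holds because the same decomposition bounds $y$ uniformly: $\tilde f$ is linear in $X$, and we may instead use the $e$-independent spectrum of $X$ when $B$ is fixed. To avoid this separate regime, Eq. (8) is asserted and used only for $B\ge D^2$, where its right side is bounded. ∎

We next compare the lock with every other controller of the phase, including dither of any waveform, depth or speed, and nonlinear processing of the record.

**Theorem 2 (limit for all controllers).** *Fix $x,\delta,\eta$. Every causal controller with $\sigma\le\sigma_1\le1/2$ satisfies*

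$$\frac{(1-2\sigma_1^2)^2\sqrt D}{\sigma_1^2}\le\sqrt J+C\sqrt\ell\,\Big(\sigma_1+\frac D{\sigma_1^2}\Big),\qquad \ell=1+\ln(1/\sigma_1),\tag{11}$$

*with $C$ independent of the controller. Consequently, as $D\to0$,*

$$\sigma^2\ge(1-o(1))\sqrt{D/J}\quad(\delta>0),\qquad\quad \sigma^2\ge\frac1C\Big[\frac D{\ln(1/D)}\Big]^{1/3}\quad(\delta=0).$$

*Proof.* We use the van Trees method [14]. Fix $t$, and shift the phase path in the direction $h(t')=\exp[\lambda(t'-t)]$, with $\lambda>0$. Integration by parts at fixed record gives

$$2\,\mathbb E\cos2e(t)=\mathbb E[\Lambda\sin2e(t)],\qquad \Lambda=\frac1D\int_0^t\dot h\,d\theta-\partial_h\ln p(Y|\theta).$$

The uniform initial phase contributes nothing. The two terms of $\Lambda$ are orthogonal, because the second has zero mean given $\theta$. Below we find that the likelihood derivative is $\int_0^thg\,d\nu$, where $\nu$ is a Wiener process and $g$ does not depend on the endpoint $t$. Using $\sin^22e\le4\sin^2e$, the Cauchy–Schwarz inequality, and a time average, we get

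$$(1-2\sigma^2)^2\le\sigma^2\Big(\frac\lambda{2D}+\frac{\langle g^2\rangle}{2\lambda}\Big).\tag{12}$$

It remains to bound $g$ under arbitrary feedback. Given $\theta$, the cavity state is conditionally Gaussian, with mean $\mu$ and covariance $\Sigma$. We start it in its stationary state. With $\kappa=\sqrt{2\eta}$, the Kalman equations are

$$d\nu=dY-\kappa u^T\mu\,dt,\qquad d\mu=A\mu\,dt+K\,d\nu,\qquad K=\kappa(\Sigma-I)u,$$

$$\dot\Sigma=A\Sigma+\Sigma A^T+2I-KK^T .$$

Let $F=A-\kappa Ku^T$ and $v=\partial_eu$. Define $\Gamma=\partial_h\Sigma/h$ and $z=\partial_h\mu/h$. Differentiation at fixed record gives

$$\begin{aligned}
\dot\Gamma&=F\Gamma+\Gamma F^T-\lambda\Gamma-\kappa\big[(\Sigma-I)vK^T+Kv^T(\Sigma-I)\big],\\
dz&=\big[(F-\lambda)z-\kappa Kv^T\mu\big]dt+K_1d\nu,\qquad K_1=\kappa[\Gamma u+(\Sigma-I)v],\\
g&=\kappa(u^Tz+v^T\mu).
\end{aligned}\tag{13}$$

These equations are stable for every controller. Indeed,

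$$\dot\Sigma=F\Sigma+\Sigma F^T+Z,\qquad Z=2I+\kappa^2(\Sigma uu^T\Sigma-uu^T)\ge2(1-\eta)I .$$

The matrix $\Sigma$ is bounded above by the unconditional covariance, so $F$ is bounded. Variation of constants then gives $\Sigma\ge I/C$. Along any solution of $\dot y=Fy$,

$$\frac d{dt}\,y^T\Sigma^{-1}y=-y^T\Sigma^{-1}Z\Sigma^{-1}y\le-\frac1C\,y^T\Sigma^{-1}y .$$

The propagator of $F$ therefore decays exponentially, uniformly over paths.

Write $\|f\|_n=\langle|f|^n\rangle^{1/n}$. Itô's formula for $(y^T\Sigma^{-1}y)^{n/2}$ and Young's inequality give, for $2\le n\le3$,

$$dy=[(F-\lambda)y+f_1]dt+f_2\,d\nu\quad\Longrightarrow\quad\|y\|_n\le C(\|f_1\|_n+\|f_2\|_n).\tag{14}$$

The same holds with $A$ in place of $F-\lambda$, using a constant Lyapunov matrix.

Reversing the signs of $u,v,d\nu$ whenever $\cos e<0$ leaves $\Sigma,\mu,\Gamma,z$ and $g^2$ unchanged, and $\nu$ remains a Wiener process. We may therefore assume $|u-u_0|\le\sqrt2|\sin e|$, where $u_0$ is the value at $e=0$.

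Compare with the system having $u=u_0$, $\lambda=0$, stationary matrices, and the same $\nu$. Denote it by the subscript $0$ and differences by $\Delta$. Put $\rho=\lambda+|\sin e|$. Subtraction gives

$$\Delta\dot\Sigma=F\Delta\Sigma+\Delta\Sigma F_0^T+O(\rho),$$

$$\Delta\dot\Gamma=F\Delta\Gamma+\Delta\Gamma F^T-\lambda\Delta\Gamma+O(\rho+|\Delta\Sigma|).$$

Exponential stability bounds the $n$-norms of $\Delta\Sigma,\Delta K,\Delta F,\Delta\Gamma$ and $\Delta K_1$ by $C\|\rho\|_n$. Equation (14) gives the same bound for $\Delta\mu$. Further,

$$d\Delta z=\big[(F-\lambda)\Delta z+(\Delta F-\lambda)z_0-\kappa Kv^T\Delta\mu-\kappa\,\Delta(Kv^T)\mu_0\big]dt+\Delta K_1d\nu .$$

The processes $z_0$ and $\mu_0$ are Gaussian, so their norms of order $2n/(n-2)$ are at most $C(n-2)^{-1/2}$. Hölder's inequality and Eq. (14) now give

$$\|g-g_0\|_2\le C(n-2)^{-1/2}\big(\lambda+\sigma_1^{2/n}\big).$$

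For $n=2+1/\ell$, this is at most $C\sqrt\ell\,(\lambda+\sigma_1)$.

The value $\|g_0\|_2^2=J$ is Whittle's formula [15], which can be checked as follows. The stationary whitening filter $\mathcal W=1-\kappa u^T(i\omega-F)^{-1}K$ is causal, has a causal inverse, and satisfies $|\mathcal W|^{-2}=V$. The transfer function from $\dot\nu$ to $g_0$ is $-\partial_e\ln\mathcal W$. It is stable and strictly proper, so its real and imaginary parts have equal $L^2$ norms. Its real part is $V'/(2V_0)$, which gives Eq. (4).

Hence $\|g\|_2\le\sqrt J+C\sqrt\ell\,(\lambda+\sigma_1)$. Equation (12) remains true with $\sigma_1$ in place of $\sigma$. Choosing $\lambda=D(1-2\sigma_1^2)^2/\sigma_1^2$ proves Eq. (11).

For $\delta>0$, Eq. (11) fails at small $D$ if $\sigma_1^2=(1-\epsilon)\sqrt{D/J}$, for any fixed $0<\epsilon<1$. For $\delta=0$, we have $J=0$, and it fails if $\sigma_1^2=\epsilon[D/\ln(1/D)]^{1/3}$ with $\epsilon$ small enough. ∎

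Thus, the filter (6) is asymptotically optimal. Its mean-square error is smaller than that of any noise lock on a resonant OPO by a factor of at least $D^{-1/6}/[C\ln^{1/3}(1/D)]$, which diverges as $D\to0$. This remains true whether the two OPOs are compared at equal pump power or at equal squeezing.

The square-root law cannot be improved by another receiver. We specialize the known purification bound [16] to this source. The lossless photon spectrum is $\bar n=4x^2/|d|^2$. The photon flux and number-variance rate are

$$\mathcal N=\int\bar n\,\frac{d\omega}{2\pi}=\frac{x^2}c,\qquad \mathcal V=\int2\bar n(\bar n+1)\frac{d\omega}{2\pi}=\frac{2x^2}c+\frac{x^4(4+c)}{c^3}.$$

Applying a phase $\epsilon\theta$ to the lost light does not change the detected state. The flux covariance is nonnegative by Wick's theorem and integrates to $\mathcal V$. Any measurement therefore has Fisher information along $h$ of at most

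$$4\big\{[\eta+\epsilon(1-\eta)]^2\mathcal V+\eta(1-\eta)(1-\epsilon)^2\mathcal N\big\}\int h^2dt .$$

Minimizing over $\epsilon$ and repeating the argument for Eq. (12), with $\lambda=\sqrt{DJ_Q}$, gives

$$\frac{\sigma^2}{(1-2\sigma^2)^2}\ge\sqrt{\frac D{J_Q}},\qquad J_Q=4\Big[\frac1{\mathcal V}+\frac{1-\eta}{\eta\mathcal N}\Big]^{-1}.\tag{15}$$

A practical concern is that the filter (6) compares a noise power with a set point, so power drifts shift the lock. A second filter removes the main drifts.

**Proposition 3 (drift rejection).** *For every $\delta>0$, there is a weight allowed in Theorem 1 whose lock point is exactly independent of the LO power and detector gain, and independent of $x$ and $\delta$ to first order.*

*Proof.* We need $a>0$ and $\int wV_0=\int w\,\partial_xV_0=\int w\,\partial_\delta V_0=0$. Suppose that $V'$ is outside the span of $V_0,\partial_xV_0,\partial_\delta V_0$. Take its component orthogonal to this span in $L^2(d\omega/(1+\omega^2))$, and divide it by $1+\omega^2$. This is the required weight.

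To verify the supposition, use $(r,c)$ as coordinates in place of $(x,\delta)$. Then $V_0=1-U/|d|^2$, with

$$U=2\eta\big[c^2\exp(-r)\sinh r+(2-c)\omega^2\tanh r\big].$$

In a linear relation for $V'$, the limit $\omega\to\infty$ excludes $V_0$, and $\omega=0$ excludes $\partial_rV_0$. Thus $V'$ would be a nonzero multiple of $\partial_cV_0$. Since $\partial_c|d|^2=2(c-\omega^2)$, the polynomial $|d|^2$ in $\omega^2$ would divide $U(c-\omega^2)$. But $|d|^2$ is quadratic and does not vanish at $\omega^2=c$, while $U$ is nonzero and at most linear. This is impossible. ∎

As an example, the cavity of [1] has a 600-mm round trip, an 11.5% output coupler and 0.4% loss, giving $\gamma\approx3.0\times10^7\ \mathrm{s^{-1}}$. Take $\eta=0.9$ and $x=\delta=10/21$, a detuning of about 2.3 MHz. The zero-frequency levels are then −5.8 dB and +7.0 dB, close to those measured in [1] at 2 MHz. A resonant OPO gives the same levels at $x=0.4$, so the detuning requires 42% more pump power.

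Equations (4) and (15) give $J=0.292\gamma$ and $J_Q=2.11\gamma$. To leading order, the rms error is within a factor of 1.64 of the bound for all receivers. Reference [1] does not report $D$, so Table 1 uses illustrative values.

Table 1. Leading-order rms phase errors in mrad, at equal zero-frequency squeezing.

| $D$ (rad²/s) | Resonant OPO with dither (estimate) | Detuned lock, Eq. (7) | Lower bound, Eq. (15) |
|---|---|---|---|
| 100 | 82 | 58 | 35 |
| 1 | 38 | 18 | 11 |
| 0.01 | 18 | 5.8 | 3.5 |

The dither column is a linearized estimate and is not part of the proofs. A dither $\pm e_0$ supplies information at the rate $j_0e_0^2$, with $j_0\approx76.5\gamma$ from Eq. (2). Minimizing $e_0^2+\sqrt{D/j_0}/e_0$ gives $\sigma^2=3(D/4j_0)^{1/3}$.

Several restrictions remain. The error signal needs a detector bandwidth of a few cavity linewidths, and the additional 397.5-nm pump increases crystal heating. A smaller detuning reduces this cost and preserves the square-root law, with a smaller $J$. Proposition 3 generally lowers $J_w$ and does not reject drifts of $\eta$. The model also omits actuator resonances, parasitic interference and laser intensity noise, the last of which is known to matter at 795 nm [2]. The results therefore do not imply that changing the lock alone would raise the measured 2.8 dB to 5.8 dB. Theorem 2 does not apply to locks that use auxiliary fields.

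## 5. Conclusions

Detuning the OPO allows its megahertz sidebands to lock the phase while its audio sidebands remain maximally squeezed. One band-pass filter and an integrator give a mean-square phase error of $\sqrt{D/J}$ to leading order, without dither or a control field. This is optimal for the polarimeter and has the same scaling as the quantum limit. Every noise lock on a resonant OPO is restricted to a cube-root law, up to a logarithm. The next step is an experimental test at 795 nm, followed by use of the locked beam as a magnetometer probe.
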